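\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\bn}{\mathbb B^N}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathcal H}
\newcommand{\U}{\mathcal U}
\newcommand{\G}{\mathcal G}
\newcommand{\E}{\mathcal E}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\hW}{\widehat W}
\newcommand{\hZ}{\widehat Z}
\newcommand{\step}[1]{\smallskip\noindent\textbf{Step #1:}}

\begin{document}

\title[The optimal number of positive solutions]{The optimal number of positive solutions for a nonhomogeneous critical exponent problem in the hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We count the positive solutions of
$$-\Delta_{\bn}u-\la u=a(x)u^{2^*-1}+f\quad\text{in }\bn,\qquad u\in H^1(\bn),$$
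where $N\ge4$, $\frac{N(N-2)}4<\la<\frac{(N-1)^2}4$, the $C^1$ potential satisfies $0<a\le1$ and $a\not\equiv1$, and $f\ne0$ is a small non-negative functional. Bhakta, Ganguly, Gupta and Sahoo found three solutions. We prove that there are at least four whenever $1-a$ decays faster than the hyperbolic bubble. The number four is optimal: for every $N$ and $\la$ we give an admissible potential and arbitrarily small data with exactly four positive solutions, with no restriction on their energy. The decay condition is sharp for the existence of the two solutions below the first level of noncompactness. The fourth solution comes from a maximum principle for the reduced energy of an Aubin--Talenti bubble, and needs no flatness or nondegeneracy of $a$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\bn$ be the ball model of the hyperbolic space, with distance $d$. We study the problem
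\begin{equation}\tag{$P$}\label{P}
-\Delta_{\bn}u-\la u=a(x)u^{p}+f,\qquad u>0\ \text{ in }\bn,\qquad u\in H^1(\bn),
\end{equation}
where $N\ge4$, $p=2^*-1=\frac{N+2}{N-2}$, $\frac{N(N-2)}4<\la<\frac{(N-1)^2}4$, and $f\in H^{-1}(\bn)$ is non-negative. The potential always satisfies
\begin{equation}\tag{\textbf{A}}\label{A}
a\in C^1(\bn),\qquad 0<a\le1,\qquad a\not\equiv1,\qquad \lim_{d(x,0)\to\infty}a(x)=1 .
\end{equation}
With $\|u\|_\la^2=\int(|\nabla_{\bn}u|^2-\la u^2)$, the solutions for $f\neq0$ are the critical points of
$$I(u)=\frac12\|u\|_\la^2-\frac1{p+1}\int a\,u_+^{p+1}-\langle f,u\rangle .$$

Let $S_\la$ be the best constant in the Poincar\'e--Sobolev inequality $S_\la\|u\|_{2^*}^2\le\|u\|_\la^2$. It is strictly smaller than the Euclidean Sobolev constant $S$ (see \cite{BGKM}). By Mancini and Sandeep \cite{MS}, the solutions of \eqref{P} for $a\equiv1$, $f=0$ are the translates $\U_y$ of one radial, strictly decreasing function $\U$, and their multiples are the extremals for $S_\la$. These \emph{hyperbolic bubbles} decay like $e^{-\gamma d(x,y)}$ \cite{BK}, where
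$$\gamma=\frac{N-1+\sqrt{(N-1)^2-4\la}}2\in\Big(\frac{N-1}2,\frac N2\Big).$$
The energies of a hyperbolic bubble and of an Aubin--Talenti bubble are, respectively,
$$m=\tfrac1NS_\la^{N/2}\quad<\quad m_*=\tfrac1NS^{N/2}.$$

For the subcritical equation $-\Delta u+u=a(x)u^p+f$ in $\R^N$, Adachi and Tanaka \cite{AT} obtained four positive solutions when $1-a\le Ce^{-(2+\delta)|x|}$ and $f$ is small. In $\bn$ only three were found. Ganguly, Gupta and Sreenadh \cite{GGS} treated subcritical exponents, and pointed out the missing fourth solution in their Remark 1.1. Bhakta, Ganguly, Gupta and Sahoo \cite[Theorem 1.2]{BGGS} treated \eqref{P}. They assume $1-a\le Ce^{-\delta d(x,0)}$; their statement leaves $\delta>0$ unspecified, and the proof of their Proposition 5.1 takes $\delta>2^*\gamma+N-1$. We use the condition
\begin{equation}\tag{\textbf{D}}\label{D}
1-a(x)=o\big(e^{-\gamma d(x,0)}\big)\qquad\text{as }d(x,0)\to\infty ,
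\end{equation}
which allows every $\delta>\gamma$. Our main result is the following.

\begin{theorem}\label{T1}
Assume \eqref{A} and \eqref{D}. There is $d_0=d_0(N,\la,a)>0$ such that, if $f\ge0$ and $0<\|f\|_{H^{-1}}\le d_0$, then \eqref{P} has four distinct solutions $u_0,u_1,u_2,u_3$. The solution $u_0$ is the minimal one, and
$$I(u_0)<I(u_1)\le I(u_2)<I(u_0)+m<I(u_3)<I(u_1)+m .$$
\end{theorem}

The number four cannot be increased. Fix $x_*$ with $d(x_*,0)=\frac14$ and two smooth functions $h,\varphi:\bn\to[0,1]$ as follows. The function $h\not\equiv0$ is radial and nonincreasing about $0$, and supported in $B_{1/4}(0)$. The function $\varphi$ is radial about $x_*$, equals $1$ on $B_{1/2}(x_*)$, and is supported in $B_{3/4}(x_*)$.

\begin{theorem}\label{T2}
There is $\eps_0>0$ such that, for $0<\eps\le\eps_0$ and $0<\mu\le\eps^2$, problem \eqref{P} with $a=1-\eps h$ and $f=\mu\varphi$ has at most four solutions. Hence, for each such $\eps$, it has exactly four solutions for all small $\mu>0$.
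\end{theorem}

Nor can $o$ be replaced by $O$ in \eqref{D} without losing $u_1$ and $u_2$.

\begin{theorem}\label{T3}
Assume \eqref{A} and $\liminf_{d(x,0)\to\infty}e^{\gamma d(x,0)}(1-a(x))>0$. If $f=\mu\varphi$ and $\mu>0$ is small, then every solution $u\neq u_0$ of \eqref{P} has $I(u)>I(u_0)+m$.
\end{theorem}

The second and third solutions of \cite{BGGS} lie below $I(u_0)+m$, so they need not exist when $\delta\le\gamma$. We do not decide whether solutions of higher energy always take their place when \eqref{D} fails.

Let us describe the proofs. The solutions $u_1,u_2$ come from the category argument of \cite{AT,GGS,BGGS}, with a sharper interaction estimate. For $u_3$ we use a min-max of the type introduced by Bahri and Li \cite{BL}, in which a sphere of distant bubbles is contracted to $u_1$. The main difficulty is that the min-max level may be the energy of a concentrating Aubin--Talenti bubble, a critical point at infinity in the sense of Bahri \cite{Ba}. For $f=0$, $a\in C^2$ and $N>6$, such levels were studied in \cite{BGGS2}.

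The Aubin--Talenti bubbles $W_\xi$ are parametrized by a hyperbolic space of dimension $N+1$. On it the function $\int aW_\xi^{2^*}$, familiar from the prescribed curvature problem \cite{CY}, is harmonic. We show that the terms containing $\la$ and $f$ make the reduced energy strictly subharmonic, up to controlled errors. The maximum principle and Poincar\'e duality then show that almost optimal chains can be chosen away from the concentration region.

Theorem \ref{T2} requires control of all solutions. We obtain a uniform bound from a $P$-function in the tradition of Obata \cite{Ob} (see \cite{CFP,EGM} for recent uses). Moving planes \cite{GNN} then leave room for only one bubble. Identities of Kazdan--Warner type give three possible locations for it, and subtracting these identities, as in \cite{DLY}, gives uniqueness at each location.

Section \ref{S2} collects the tools, and Section \ref{S3} describes the Palais--Smale sequences. Section \ref{S4} contains the interaction estimate, and Section \ref{S5} the analysis near Aubin--Talenti bubbles. Theorems \ref{T1} and \ref{T3} are proved in Section \ref{S6}, and Theorem \ref{T2} in Section \ref{S7}. The uniform bound is proved in the appendix.

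\medskip
\noindent\textbf{Notation:} $\HH=H^1(\bn)$, $L=-\Delta_{\bn}-\la$ and $k=\frac{N-2}2=\frac2{p-1}$. The space $H^{-1}$ carries the norm dual to $\|\cdot\|_\la$. Geodesic balls are written $B_r(x)$. The hyperbolic translation taking $0$ to $y$ is $\tau_y$, so $\U_y=\U\circ\tau_y^{-1}$. We write $I_\infty$ for $I$ with $a\equiv1$, $f=0$. The positive constants $c,C$ may change from line to line, and $A\asymp B$ means $cB\le A\le CB$. Homology and cohomology have coefficients in $\mathbb Z_2$.

\section{Preliminaries}\label{S2}

\noindent\textbf{Hyperbolic bubbles.} We write $\G$ for $L^{-1}$ and for its kernel. The kernel $\G(x,y)$ is a positive decreasing function of $d(x,y)$, comparable to $e^{-\gamma d(x,y)}$ for $d(x,y)\ge1$. The coefficients of the radial equation for $\U$ converge exponentially, so $e^{\gamma d(x,0)}\U(x)$ has a finite positive limit at infinity. The kernel of $L-p\,\U^{p-1}$ in $\HH$ is spanned by the functions $\partial_{y_i}\U_y|_{y=0}$ \cite{GS,BGKM}. Moreover, by \cite[Theorem 1.1]{BGKM},
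\begin{equation}\label{stab}
\inf_{t\in\R,\,y\in\bn}\|v-t\,\U_y\|_\la^2\le C\big(\|v\|_\la^2-S_\la\|v\|_{2^*}^2\big)\qquad(v\in\HH).
\end{equation}

\noindent\textbf{Conformal change of metric.} Let $\mathcal D=D^{1,2}(\R^N)$, with Dirichlet product $(\cdot,\cdot)$ and norm $\|\cdot\|$. Multiplication by $(2/(1-|z|^2))^k$ identifies $\HH$ with $H^1_0(\{|z|<1\})\subset\mathcal D$. It preserves integrals of expressions homogeneous of degree $p+1$, and
$$\|v\|_\la^2=\|v\|^2-\int qv^2\,dz,\qquad q(z)=\frac{4\la-N(N-2)}{(1-|z|^2)^2}>0 .$$
The two norms are equivalent on $\HH$. We use this picture whenever Aubin--Talenti bubbles occur, and set $a=1$ outside the unit ball.

\medskip
\noindent\textbf{Aubin--Talenti bubbles.} For $\xi=(y,\ell)$ in the upper half-space model $\mathbb H^{N+1}$, put
$$W_\xi(z)=[N(N-2)]^{k/2}\Big(\frac{\ell}{\ell^2+|z-y|^2}\Big)^{k}.$$
These are all the nonzero solutions of $-\Delta W=W_+^p$ in $\mathcal D$ \cite{CGS}, and $\|W_\xi\|^2=\int W_\xi^{p+1}=S^{N/2}$. M\"obius maps act unitarily on $\mathcal D$ and isometrically on $\mathbb H^{N+1}$, and $\xi\mapsto W_\xi$ is equivariant.

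From now on $\xi=(x,s)\in\bn\times\R$ denotes the image of the point $y=0$, $\ell=e^{-s}$ under $\tau_x$. In these coordinates the metric is $ds^2+\cosh^2s\,g_{\bn}$. Direct computation gives $|\nabla_\xi W|=kW$ and $\Delta_\xi W=-pk^2W$. Hence, for a function $\phi$ of one variable,
\begin{equation}\label{lap}
\Delta_\xi\,\phi(s)=\phi''+N\tanh s\;\phi',\qquad
\Delta_\xi\,\phi(W)=k^2\big(W^2\phi''(W)-pW\phi'(W)\big).
\end{equation}
Let $Z_1,\dots,Z_{N+1}$ be the derivatives of $W_\xi$ along an orthonormal frame at $\xi$. Then $-\Delta Z_i=pW^{p-1}Z_i$, $\sum Z_i^2=k^2W^2$, $(Z_i,W)=0$ and $(Z_i,Z_j)=c_N\delta_{ij}$ with $c_N>0$. Let $\mathcal N_\xi$ be the orthogonal complement of $W_\xi,Z_1,\dots,Z_{N+1}$ in $\mathcal D$. Let $T_\xi$ be the unitary operator that pushes functions forward by $z\mapsto\tau_x(e^{-s}z)$. We use three standard facts.
\begin{itemize}
\item[(B1)] $p\int W_\xi^{p-1}w^2\le(1-c)\|w\|^2$ for $w\in\mathcal N_\xi$ \cite{BE}.
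\item[(B2)] For small $r$, the map $(\kappa,\xi,w)\mapsto\kappa(W_\xi+w)$, where $\kappa>0$, $w\in\mathcal N_\xi$ and $\|w\|<r$, is a homeomorphism onto an open subset of $\mathcal D$ (the parametrization of \cite{BC}).
\item[(B3)] If $v_n$ is bounded in $\mathcal D$ and $\|v_n\|_{2^*}\not\to0$, then for suitable $\xi_n$ a subsequence of $T_{\xi_n}^{-1}v_n$ has a nonzero weak limit \cite{So}. (The translations and dilations used there differ from the $T_\xi$ by elements of a compact group.)
\end{itemize}

Fix a cutoff $\chi=\chi(d(\cdot,x))$ with values in $[0,1]$, equal to $1$ on $B_1(x)$ and to $0$ outside $B_2(x)$. Put $\hW=\chi W$ and $\hZ_i=\chi Z_i$. Let $\omega(s)=e^{-2s}$ if $N\ge5$, and $\omega(s)=se^{-2s}$ if $N=4$. For $x=0$ and $s\to\infty$, explicit integration gives
\begin{equation}\label{trunc}
\int q\hW^2\asymp\omega,\qquad \|q\hW\|_{2N/(N+2)}^2=o(\omega).
\end{equation}
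Over $\{\chi<1\}$, the Dirichlet integrals and the squared $L^{2^*}$ norms of $W,Z_i,\hW,\hZ_i$ are $O(e^{-2ks})=o(\omega)$. We use this freely to insert or remove the cutoff.

\medskip
\noindent\textbf{Elementary inequalities.} For $z,w\ge0$ put
$$\mathcal R(z,w)=\frac{(z+w)^{p+1}-z^{p+1}-w^{p+1}}{p+1}-z^pw,\qquad \Theta(z,w)=zw^2(z+w)^{p-2}.$$
Both are nondecreasing in each variable, and $\Theta\le C(zw^p+z^pw)$. By homogeneity and the limits $z/w\to0,\infty$,
\begin{equation}\label{elem}
\begin{aligned}
\Theta\asymp\mathcal R&\asymp w[(z+w)^p-z^p-w^p]\\
&\asymp w^2[(z+w)^{p-1}-w^{p-1}]\asymp zw[(z+w)^{p-1}-z^{p-1}].
\end{aligned}
\end{equation}

\noindent\textbf{The minimal solution.} Let $\|f\|_{H^{-1}}\le d_0$, where $d_0$ will be decreased finitely many times. The iteration $u\mapsto\G(au^p+f)$, started at $0$, is increasing. It stays in the ball of radius $2\|f\|_{H^{-1}}$ and below every solution. Its limit $u_0$ is the minimal solution (or $0$, if $f=0$). Set
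$$K(v)=I(u_0+v)-I(u_0)=\frac12\|v\|_\la^2-\int aF(v),\qquad F(v)=\int_0^v\big[(u_0+t)_+^p-u_0^p\big]dt .$$
The functional $K$ is $C^2$, and $K''$ is uniformly continuous on bounded sets. Its nonzero critical points are the functions $u-u_0\ge0$, where $u\ne u_0$ solves \eqref{P}.

We have $F(v)\ge v_+^{p+1}/(p+1)$ and $0\le F'(v)v\le C(u_0^{p-1}v^2+v_+^{p+1})$. With $\vartheta=\frac{p+1}2\in(1,p)$, we also have
$$F''(v)v^2\ge\vartheta F'(v)v-Cu_0^{p-1}v^2,\qquad F'(v)v\ge(\vartheta+1)F(v)-Cu_0^{p-1}v^2 .$$
(When $v/u_0$ is large these hold without the last terms; otherwise the right sides are non-positive for large $C$.) Since $\int u_0^{p-1}v^2\le Cd_0^{p-1}\|v\|_\la^2$, Palais--Smale (PS) sequences of $K$ are bounded. For $v_+\ne0$, every positive critical point of $t\mapsto K(tv)$ is a nondegenerate maximum, so there is exactly one, $t_v$. Define
$$J(v)=\max_{t>0}K(tv)=K(t_vv)\qquad(v_+\ne0).$$
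Then $J$ is $C^2$ and homogeneous of degree $0$, and $J'(v)=t_vK'(t_vv)$.

The same inequalities give $J(v)\ge c\|t_vv\|_\la^2\ge c$. They also bound $\|v_+\|_{2^*}/\|v\|_\la$ from below on each set $\{J\le t\}$, so these sets meet the unit sphere in complete sets. A PS sequence $v_n$ of $J$ on the sphere gives the PS sequence $t_{v_n}v_n$ of $K$. We put
$$J^t=\{J<t\},\qquad c_1=\inf J .$$
Since $J(\U_y)\to m$ as $y\to\infty$, we have $0<c_1\le m$.

\section{Palais--Smale decomposition}\label{S3}

We need a one-bubble form of the decompositions in \cite{BS,BGGS}, in which the concentration points may tend to infinity. In this section $f=0$ is allowed.

\begin{proposition}\label{PS}
Let $v_n$ be a PS sequence of $K$ at a level $b<c_1+m$. Along a subsequence, one of the following holds.
\begin{itemize}
\item[(a)] $v_n$ converges.
\item[(b)] $b=m$ and $\|v_n-\U_{y_n}\|_\la\to0$, with $y_n\to\infty$.
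\item[(c)] $b=m_*a_0^{-k}$ and $\|v_n-a_0^{-k/2}W_{(x_n,s_n)}\|\to0$, with $s_n\to+\infty$ and $a(x_n)\to a_0$.
\end{itemize}
\end{proposition}

\begin{proof}
Say that a sequence $r_n$ in $\HH$ has mass $e$ if both $\|r_n\|_\la^2$ and $\int a(r_n)_+^{p+1}$ tend to $Ne$. Since $a\le1$, the Poincar\'e--Sobolev inequality then gives $e=0$ or $e\ge m$.

We may assume $v_n\rightharpoonup v$ with $K'(v)=0$. By the Brezis--Lieb lemma, $v_n-v$ has mass $b-K(v)$. If (a) fails, then $K(v)\le b-m<c_1$. So $v=0$, and $v_n$ has mass $b\in[m,2m)$.

By (B3), $T_{\xi_n}^{-1}v_n\rightharpoonup w\ne0$ for some $\xi_n=(x_n,s_n)$. These functions vanish for $|z|>e^{s_n}$, so $s_n$ is bounded below. Also $\xi_n\to\infty$ because $v_n\rightharpoonup0$, and so $T_{\xi_n}^{-1}u_0\rightharpoonup0$. If $s_n$ is bounded, we may take $s_n=0$. Then $x_n\to\infty$ and $Lw=w_+^p$, so $w$ is a hyperbolic bubble. If $s_n\to\infty$, the uniform continuity of $a$ gives $-\Delta w=a_0w_+^p$. After moving $\xi_n$ by a bounded distance, we then have $T_{\xi_n}w=a_0^{-k/2}W_{\xi_n}$.

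Subtract $\U_{y_n}=T_{\xi_n}w$ from $v_n$ in the first case, and $a_0^{-k/2}\hW_{\xi_n}$ in the second. By the Brezis--Lieb lemma and \eqref{trunc}, the remainder has mass $b-m$ or $b-m_*a_0^{-k}$. This is less than $m$, hence zero.
\end{proof}

Using the Euclidean coordinate $x$ of the ball, define the barycentre
$$\beta(v)=\int x\,v_+^{p+1}\Big/\int v_+^{p+1}\in\R^N .$$
Since $|\tau_y(x)-y|\to0$ for each $x$ as $|y|\to1$, we have $|\beta(\U_y)-y|\to0$. Let $K_0,J_0$ be the functionals for $f=0$.

\begin{lemma}\label{bary}
As $\|f\|_{H^{-1}}\to0$, we have $J\ge\min\{J_0,2m\}-o(1)$ uniformly. Moreover, for small $d_0$ there is $\delta_0>0$ such that $\beta\ne0$ on $J^{m+\delta_0}$.
\end{lemma}

\begin{proof}
Let $\|v\|_\la=1$ and $t=\min\{J_0(v),2m\}$. As $J_0(v)=\frac1N(\int av_+^{p+1})^{-k}$, we have $K_0(\sqrt{Nt}\,v)\ge t$. Since $K\to K_0$ uniformly on bounded sets, the first claim follows.

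We have $J_0>m$ everywhere, because $a\not\equiv1$ and the extremals for $S_\la$ do not vanish. Also $\inf J_0=m$. By Ekeland's principle, every normalized minimizing sequence $v_n$ of $J_0$ is at distance $o(1)$ from a PS sequence. That sequence must fall under alternative (b), so $|\beta(v_n)|\to1$. Hence $\beta\neq0$ on $\{J_0<m+2\delta_0\}$ for some $\delta_0\in(0,m/2)$. The first claim completes the proof.
\end{proof}

\section{Key energy estimate}\label{S4}

This is the only place where \eqref{D} is used.

\begin{proposition}\label{key}
Assume \eqref{D} and $f\ne0$. Let $v$ be a critical point of $K$, possibly $0$. Then, for $d(y,0)$ large,
$$\sup_{s,t\ge0}K(sv+t\,\U_y)<K(v)+m .$$
\end{proposition}

\begin{proof}
Put $u=u_0+v$ and
$$\Lambda(y)=\langle u,\U_y\rangle_\la=\int u\,\U_y^p=\int au^p\,\U_y+\langle f,\U_y\rangle .$$
Then $\Lambda(y)\to0$ as $y\to\infty$. Since $\U_y\ge ce^{-\gamma d(y,0)}\U$ and $\langle f,\U\rangle>0$, we have $\Lambda(y)\ge c_fe^{-\gamma d(y,0)}$ with $c_f>0$.

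If $0\le\psi\in C_c^\infty(B_1(y))$, then $\G\psi\ge c(\int\psi)\,\U_y$. As $Lu\ge0$, this gives $\int u\psi=\langle Lu,\G\psi\rangle\ge c\Lambda(y)\int\psi$. That is,
\begin{equation}\label{low}
u\ge c\Lambda(y)\quad\text{a.e. in }B_1(y).
\end{equation}
By \eqref{D}, the function $(1-a)/u$ is therefore bounded and tends to $0$ at infinity. Consequently
\begin{equation}\label{loss}
\int(1-a)\,\U_y^{p+1}\le\big\|(1-a)\,\U_y/u\big\|_\infty\,\Lambda(y)=o(\Lambda(y)).
\end{equation}

We have $K(sv+t\,\U_y)\le0$ when $s\|v\|_\la+t$ is large, uniformly in $y$. As $y\to\infty$, this function tends locally uniformly to $K(sv)+I_\infty(t\,\U)$. So it suffices to consider $|s-1|,|t-1|\le\delta$ for a small fixed $\delta\le\frac12$. With $z=u_0+sv\ge u/2$,
$$K(sv+t\,\U_y)=K(sv)+I_\infty(t\,\U)+tI'(z)\U_y+\frac{t^{p+1}}{p+1}\int(1-a)\,\U_y^{p+1}-\int a\,\mathcal R(z,t\,\U_y).$$
The first two terms add up to at most $K(v)+m$. The function $I'(z)=a[(1-s)u_0^p+su^p-z^p]$ is bounded in modulus by $C\delta\,au^p$, so the third term is at most $C\delta\Lambda(y)$. By \eqref{low}, \eqref{elem} and the monotonicity of $\mathcal R$, the part of the last integral over $B_1(y)$ is at least $c\Lambda(y)$. Choose $\delta$ with $C\delta<c$ and use \eqref{loss}.
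\end{proof}

\section{The energy near an Aubin--Talenti bubble}\label{S5}

For $\xi=(x,s)$ with $s$ large, define
$$\bar a(\xi)=S^{-N/2}\int aW_\xi^{p+1},\qquad \nu(\xi)^2=\int(a-\bar a)^2W_\xi^{p+1},\qquad \Gamma(\xi)=\omega(s)+\int\Theta(u_0,W_\xi).$$
As $s\to\infty$, the quantities $\bar a-a(x)$, $\nu$ and $\Gamma$ tend to $0$ uniformly in $x$. Indeed, $a$ is uniformly continuous, and $W_\xi$ and $W_\xi^p$ tend weakly to $0$.

By \eqref{lap}, $\bar a$ is harmonic and $\omega$ is superharmonic for large $s$. With $\rho=W/(u_0+W)$ and $j=2+(p-2)\rho$, the same formula gives
$$\Delta_\xi\Theta(u_0,W)=k^2\Theta\,\big[j(j-p-1)+(p-2)\rho(1-\rho)\big]\le0,$$
because $1<p\le3$. Hence $\Gamma$ is superharmonic for large $s$.

\subsection{The reduced energy}
Consider the convex sets
$$\mathcal F_\xi=\{v\in\HH:\ v-W_\xi\in\mathcal N_\xi,\ \|v-W_\xi\|<r\}.$$

\begin{proposition}\label{red}
If $r$ and $d_0$ are small, there are $c_*>0$ and $s_*=s_*(f)$ such that the following hold for $s>s_*$.
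\begin{itemize}
\item[(i)] $J$ is convex on $\mathcal F_\xi$ and has a unique minimum point there, which depends continuously on $\xi$. The minimum value $\Psi(\xi)$ is a $C^2$ function, and its critical values are critical values of $J$. Moreover $J(v)\ge\Psi(\xi)+c_*$ if $v\in\mathcal F_\xi$ and $\|v-W_\xi\|\ge r/2$.
\item[(ii)] With derivatives taken in $\mathbb H^{N+1}$,
\begin{align}
|\Psi-m_*\bar a^{-k}|&\le C(\Gamma+\nu^2),\label{r0}\\
|\nabla\bar a|&\le C(|\nabla\Psi|+\Gamma+\nu^2),\label{r1}\\
\Delta\Psi&\ge c\,\Gamma-C\nu^2.\label{r2}
\end{align}
\end{itemize}
\end{proposition}

\begin{proof}
Fix $\xi$. After an isometry we may assume $x=0$. Put
$$\alpha=\bar a^{-k/2}\ge1,\qquad v_0=\alpha\hW,\qquad g(v)=qv+aF'(v),\qquad \E^2=\nu^2+\theta\,\Gamma ,$$
so that $K'(v)w=(v,w)-\int g(v)w$. The number $\theta\in(0,1)$ is chosen in Step 4, and no constant below depends on $\theta$ or $f$. We take $d_0$ small in terms of $\theta$, and then $s$ large.

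\step1 \emph{Error estimates.} By \eqref{elem},
$$|g(v_0)-\alpha\hW^p|+|g'(v_0)-p\hW^{p-1}|\hW\le C\big(q\hW+|a-\bar a|\hW^p+\Theta(u_0,\hW)/\hW\big).$$
Multiply by $|w|$, where $w\in\HH$ and $\|w\|=1$, and integrate. The three terms on the right contribute at most
$$o(\omega^{1/2}),\qquad C\nu,\qquad C\,\Gamma^{1/2}\|u_0(u_0+\hW)^{p-2}\|_{N/2}^{1/2}.$$
The last norm is small with $d_0$, so the sum is $O(\E)$. Next, for $A\ge0$ and real $w$,
\begin{equation}\label{pt}
A\,\big|(A+w)_+^{p-1}-A^{p-1}\big|\le C(A+|w|)^{p-1}|w| .
\end{equation}
Taking $A=u_0+v_0\ge\hW$, we get $\int|g'(v)-g'(v_0)|\hW|w|\le C\|v-v_0\|\|w\|$ for bounded $v$. Recall that $|\hZ_i|\le k\hW$. The equations for $W$ and $Z_i$ now give, whenever $\|v-v_0\|=O(\E)$,
\begin{equation}\label{err}
\|K'(v_0)\|+\|K''(v)\hZ_i\|=O(\E),\qquad \int g'(v)\hW w=p(\hW,w)+O(\E\|w\|).
\end{equation}

\step2 \emph{Reduction.} We claim that $p\int W^{p-1}w^2\le(1-c)\|w\|_\la^2$ on $\HH\cap\mathcal N_\xi$ for large $s$. Let $s_n\to\infty$, $w_n\in\HH\cap\mathcal N_{\xi_n}$, $\|w_n\|_\la=1$ and $T_{\xi_n}^{-1}w_n\rightharpoonup w$. For $\psi\in C_c^\infty(\R^N)$ we have $\int q(T_{\xi_n}\psi)^2\to0$. Hence $(w,\psi)=\lim\langle w_n,T_{\xi_n}\psi\rangle_\la\le\|\psi\|$, and $\|w\|\le1$. Since $\int W_{\xi_n}^{p-1}w_n^2\to\int W_{(0,0)}^{p-1}w^2$, the claim follows from (B1).

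Thus $K''(v)$ is uniformly positive on $\HH\cap\mathcal N_\xi$, for $v$ in a ball of fixed radius about $v_0$. For $v\in\mathcal F_\xi$, the function $K(tv)$ is $C^1$-close, for bounded $t\geq0$, to $S^{N/2}(\frac{t^2}2-\frac{\bar at^{p+1}}{p+1})$. So $t_v$ is close to $\alpha$. Also $J''(v)\ge t_v^2K''(t_vv)$, because $J\ge K(t_v\,\cdot)$ with equality at $v$. Hence $J$ is uniformly convex on $\mathcal F_\xi$.

Let $\HH_\xi=\{w\in\HH:(w,Z_j)=0\ \forall j\}$. Subtracting a combination of the $\hZ_j$, we see that each $w\in\HH$ is within $C\sum|(w,Z_j)|$ of $\HH_\xi$. The space $\HH\cap\mathcal N_\xi$ is a hyperplane of $\HH_\xi$, and $K''(v_0)[\hW,\hW]=(1-p)S^{N/2}+O(\E)$ by \eqref{err}. So $K''(v)$ is uniformly nondegenerate on $\HH_\xi$ for $v$ near $v_0$, which means that
\begin{equation}\label{inv}
\|w\|\le C\Big(\big\|K''(v)w|_{\HH_\xi}\big\|+\sum_j|(w,Z_j)|\Big)\qquad(w\in\HH).
\end{equation}
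By \eqref{err} and the inverse and implicit function theorems, the system
\begin{equation}\label{sys}
K'(v)=\sum_j\ell_j(Z_j,\cdot)\ \text{ on }\HH,\qquad (v,Z_j)=0,
\end{equation}
has a locally unique solution $(v,\ell)$. It is $C^1$ in $\xi$, and $\|v-v_0\|+|\ell|=O(\E)$. Since $K'(v)v=0$, we have $J(v)=K(v)$. A multiple of $v$ lies in $\mathcal F_\xi$, within $O(\E)$ of $W$, and is critical for $J|_{\mathcal F_\xi}$. By uniform convexity it is the minimum point and $c_*$ exists. In particular $\Psi=K(v)$.

Use normal coordinates centred at $\xi$, with $Z_j=\partial_jW$. Differentiating the constraints gives
\begin{equation}\label{grad}
\partial_i\Psi=\sum_jM_{ij}\ell_j,\qquad M_{ij}=(\partial_iv,Z_j)=-(v,\partial_{ij}W).
\end{equation}
At the centre, $M_{ij}=\alpha c_N\delta_{ij}+O(\E)$. Thus $\Psi\in C^2$ and $|\nabla\Psi|\asymp|\ell|$. This proves (i).

\step3 \emph{Proof of \eqref{r0} and \eqref{r1}.} By \eqref{err},
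$$\Psi=K(v_0)+O(\E^2),\qquad K'(v_0)\hZ_i=K'(v)\hZ_i+O(\E^2)=O(|\nabla\Psi|+\E^2).$$
On the other hand, \eqref{trunc} and \eqref{elem} give $K(v_0)=m_*\bar a^{-k}+O(\Gamma)$ and
$$K'(v_0)\hZ_i=-\alpha^p\int aW^pZ_i+O(\Gamma)=-\frac{\alpha^pS^{N/2}}{p+1}\,\partial_i\bar a+O(\Gamma).$$

\step4 \emph{Proof of \eqref{r2}.} Differentiating \eqref{sys} shows that $K''(v)\partial_iv=O(\E)$ on $\HH_\xi$. Then \eqref{err}, \eqref{inv} and \eqref{grad} give $\|\partial_iv-\alpha\hZ_i\|=O(\E)$. Now differentiate \eqref{grad}, and test the derivative of \eqref{sys} with $\partial_iv$. We obtain
$$\Delta\Psi=\sum_iK''(v)[\partial_iv,\partial_iv]-\sum_{i,j}\ell_j\big[2(\partial_iv,\partial_{ij}W)+(v,\partial_{iij}W)\big].$$
The function $(W_\eta,W_{\eta'})$ is invariant under the geodesic symmetry at $\xi$, so its derivatives of total order three vanish at $\eta=\eta'=\xi$. The bracket is therefore $O(\E)$. We use \eqref{err} together with $\sum\hZ_i^2=k^2\hW^2$ and $\sum\|\hZ_i\|^2=pk^2\|\hW\|^2+o(\omega)$, and find
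\begin{align*}
\Delta\Psi&=\alpha^2\sum_iK''(v)[\hZ_i,\hZ_i]+O(\E^2)=\alpha k^2\Big[p(\hW,v_0)-\int g'(v)\hW v_0\Big]+O(\E^2)\\
&=\alpha k^2\Big[p(\hW,v)-\int g'(v)\hW v\Big]+O(\E^2).
\end{align*}
By \eqref{sys}, $(\hW,v)-\int g(v)\hW=\sum\ell_j(Z_j,\hW)=O(\E^2)$. Hence
$$\Delta\Psi=\alpha k^2\int\big[pg(v)-g'(v)v\big]\hW+O(\E^2),$$
where
$$pg(v)-g'(v)v=(p-1)qv+pa\,u_0\big[(u_0+v)_+^{p-1}-u_0^{p-1}\big].$$
Let $w=v-v_0$. Apply \eqref{pt} separately where $|w|\le u_0+v_0$ and where $|w|>u_0+v_0$. It shows that replacing $v$ by $v_0$ changes the integrand by at most
$$C\big(q\hW|w|+|w|\,\Theta(u_0,\hW)/\hW+|w|^{p+1}\big).$$
The integral of this is $O(\E^2)$ by Step 1. For $v_0$ the integral is at least $c\,\Gamma$, by \eqref{trunc} and \eqref{elem}; the cutoff costs $o(\omega)$ because $\Theta(u_0,W)\le(u_0+W)^{p-1}W^2$. So $\Delta\Psi\ge c\,\Gamma-C(\nu^2+\theta\,\Gamma)$, and we fix $\theta<c/(2C)$.
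\end{proof}

\subsection{A maximum principle}
Put $\Psi_\infty(x)=m_*a(x)^{-k}$. By \eqref{r0},
$$\delta(s):=\sup\{|\Psi(x,s')-\Psi_\infty(x)|:\ x\in\bn,\ s'\ge s\}\to0\qquad(s\to\infty).$$

\begin{proposition}\label{MP}
Let $b\ge m_*$ and $s_0>s_*$. There is $s_1>s_0$ with the following property for all $t>b$ close enough to $b$. If $\mathcal C$ is a compact, relatively open subset of $\{s\ge s_0,\ \Psi\ge t\}$, then $\mathcal C$ does not meet $\{s=s_1\}$.
\end{proposition}

\begin{proof}
If $(x,s)\in\mathcal C$, the half-line $\{x\}\times[s,\infty)$ is not contained in $\mathcal C$. By connectedness it contains a point where $\Psi<t$. Hence
\begin{equation}\label{onC}
|\Psi_\infty(x)-t|\le\delta(s),\qquad 0\le\Psi-t\le2\delta(s)\qquad\text{on }\mathcal C .
\end{equation}
Note also that $\Psi=t$ on $\partial\mathcal C\cap\{s>s_0\}$.

\step1 We show that for every small $\theta>0$ there is $s'>s_0$, independent of $t$ and $\mathcal C$, such that for $t-b$ small
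\begin{equation}\label{nu}
\nu^2\le C\theta\,(\Gamma+|\nabla\Psi|+t-b)\qquad\text{on }\mathcal C\cap\{s\ge s'\}.
\end{equation}
Here $C$ does not depend on $\theta$.

Suppose first that $b>m_*$. By \eqref{onC}, $x$ stays in a fixed compact set when $s$ is large. Move $x$ to $0$ and write $a(z)=a(0)+A\cdot z+o(|z|)$, where the remainder is uniform in $x$ and globally $O(|z|)$. Since $|z|^2W^{p+1}$ is integrable, rescaling and dominated convergence give
$$\nu\le C(|A|+o(1))e^{-s},\qquad |\nabla\bar a|\ge(|A|-o(1))e^{-s}.$$
For the second inequality we differentiate with respect to the centre of the bubble. Thus $\nu^2\le Ce^{-s}|\nabla\bar a|+o(e^{-2s})$, and \eqref{nu} follows from \eqref{r1}.

Now suppose that $b=m_*$, so that $x$ may be unbounded. By \eqref{onC}, $1-a(x)\le\theta/2$ when $s$ is large and $t-b$ is small. As $a$ is uniformly continuous, there is a large $s''>s_0$ such that
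$$\nu^2\le\int(1-a)^2W^{p+1}\le C\theta(1-\bar a)+C_\theta e^{-Ns}\le C\theta(1-\bar a+\Gamma)\qquad\text{on }\mathcal C\cap\{s\ge s''\}.$$
With \eqref{r0} this gives $1-\bar a\le C_0(t-b+\Gamma)$ on $\partial\mathcal C\cap\{s\ge s''\}$, where $C_0$ is independent of $\theta$. Now $1-\bar a\le1$ is harmonic, while $\Gamma$ and $e^{-3s}$ are superharmonic. The maximum principle yields
$$1-\bar a\le C_0(t-b+\Gamma)+e^{-3(s-s'')}\qquad\text{on }\mathcal C\cap\{s\ge s''\}.$$
For $s\ge s':=3s''$ the last term is at most $e^{-2s}\le\Gamma$, and \eqref{nu} follows.

\step2 By \eqref{r2} and \eqref{nu}, we can fix $s'$ and $c_0>0$ such that $N\tanh s'\ge\frac72$ and
$$\Delta\Psi+\tfrac12|\nabla\Psi|\ge2c_0e^{-2s}-(t-b)\qquad\text{on }\mathcal C\cap\{s\ge s'\}.$$
With $\kappa=c_0/(6N)$, consider
$$\phi(s)=\kappa\big(e^{-2s_1}-3e^{-2s}+2e^{s_1-3s}\big)=\kappa e^{-2s_1}(1-e^{s_1-s})^2(1+2e^{s_1-s})\ge0 .$$
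It satisfies $\phi''+3\phi'=6\kappa e^{-2s}$ and $\phi'\le6\kappa e^{-2s}$. Since $3\le N\tanh s\pm\frac12\le N+1$, we get $\Delta\phi+\frac12|\nabla\phi|<c_0e^{-2s}$ for $s\ge s'$.

Choose $s_1>s'$ so large that $\phi(s')>2\delta(s')$. Then choose $s_2>s_1$ with $\phi(s_2)>2\delta(s_2)$, and require $t-b\le c_0e^{-2s_2}$. Suppose that $\mathcal C$ meets $\{s=s_1\}$. As $\phi(s_1)=0$, the maximum of $\Psi-t-\phi$ on $\mathcal C\cap\{s'\le s\le s_2\}$ is non-negative. By \eqref{onC} it is attained where $s'<s<s_2$. It is a local maximum in $\mathbb H^{N+1}$, because $\Psi<t$ at nearby points outside $\mathcal C$. At that point
$$c_0e^{-2s}\le\Delta\Psi+\tfrac12|\nabla\Psi|\le\Delta\phi+\tfrac12|\nabla\phi|<c_0e^{-2s},$$
a contradiction.
\end{proof}

\section{Existence and multiplicity results}\label{S6}

\subsection{The second and third solutions}
Assume the hypotheses of Theorem \ref{T1}. Let $\mathcal S_R$ be the $(N-1)$-cycle $y\mapsto\U_y$, $d(y,0)=R$. For large $R$ it lies in $J^m$, by Proposition \ref{key} with $v=0$. Also $y\mapsto\beta(\U_y)$ is homotopic to the inclusion in $\R^N\setminus\{0\}$. By Lemma \ref{bary},
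\begin{equation}\label{ess}
[\mathcal S_R]\ne0\quad\text{in }H_{N-1}(J^{m+\delta_0}).
\end{equation}
So the normalized cycle is a compact set of category at least $2$ in the manifold $J^m\cap\{\|v\|_\la=1\}$. The PS condition holds below $m$, by Proposition \ref{PS}. Lusternik--Schnirelmann theory gives two distinct critical points $v_1,v_2$ of $K$ with
$$0<c_1=K(v_1)\le K(v_2)<m .$$

\subsection{The fourth solution}

\begin{proposition}\label{four}
$J$ has a critical value in $(m,c_1+m)$.
\end{proposition}

\begin{proof}
Fix $R$ so large that Proposition \ref{key} also applies to $v_1$. Then the cone formed by the functions $(1-\theta)\U_y+\theta v_1$, with $d(y,0)=R$ and $\theta\in[0,1]$, lies in $J^{c_1+m}$. With \eqref{ess} this gives
$$b:=\inf\{t>m:\ [\mathcal S_R]=0\text{ in }H_{N-1}(J^t)\}\in[m+\delta_0,\ c_1+m).$$
Suppose that $J$ has no critical value in $(m,c_1+m)$.

\step1 \emph{Chains that avoid concentration.} In this step we assume $b\ge m_*$. Choose $\sigma>0$ with $3\sigma<\min\{c_*,\,b-m,\,c_1+m-b\}$, and $s_0>s_*$ with $\delta(s_0)<\sigma$. Take $s_1$ from Proposition \ref{MP}, and let $t\in(b,b+\sigma)$ be close to $b$. For $j=0,1$ define
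$$Q_j=\{x:\Psi_\infty(x)\ge b-\sigma\}\times[s_j,\infty),\qquad P_j=\{s\ge s_j,\ \Psi\ge t\}\subset Q_j .$$

Let $\mathcal C$ be a compact open subset of $P_0$. By Proposition \ref{MP}, $\mathcal C\cap\{s>s_1\}$ is compact. If it were nonempty, it would contain a local maximum of $\Psi$, with value in $[t,t+2\sigma]$ by \eqref{onC}. This would be a critical value of $J$ in $(m,c_1+m)$. So $\mathcal C\cap P_1=\emptyset$. In terms of \v Cech cohomology with compact supports, the restriction $\check H^0_c(P_0)\to\check H_c^0(P_1)$ is zero.

Each $Q_j$ is a product with a closed half-line, so $\check H_c^*(Q_j)=0$. Hence the connecting map $\check H^0_c(P_j)\to\check H_c^1(Q_j\setminus P_j)$ is an isomorphism. Put $A=\{s>s_*,\ \Psi<t\}$, so that $Q_j\setminus P_j=A\cap Q_j$. We conclude that
\begin{equation}\label{zero}
\check H_c^1(A\cap Q_0)\to\check H^1_c(A\cap Q_1)\quad\text{is zero}.
\end{equation}

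Let $\mathcal T$ be the set of all $\kappa v$ with $\kappa>0$, $v\in\mathcal F_\xi$ and $s>s_*$. By (B2) it is open in $\HH$, and $\pi(\kappa v)=\xi$ is continuous. Put $\mathcal Q_j=\pi^{-1}(Q_j)$. On $Q_0$ we have $\Psi\ge b-2\sigma$. Hence $\mathcal S_R$ misses $\mathcal Q_0$, and the points of $\mathcal Q_0\cap J^t$ satisfy $\|v-W_\xi\|<r/2$. Since $W_\xi\rightharpoonup0$ as $\xi\to\infty$, it follows that $\mathcal Q_j\cap J^t$ is closed in $J^t$.

By convexity, $\mathcal T\cap J^t$ deforms along the fibres of $\pi$ onto the set of minimum points over $A$. We apply excision, this deformation, and Poincar\'e duality for a closed subset of the $(N+1)$-manifold $A$ \cite[Section 6.9]{Sp}. They give
$$H_N(J^t,J^t\setminus\mathcal Q_j)\cong H_N(A,A\setminus Q_j)\cong\check H^1_c(A\cap Q_j),$$
naturally in $j$. By \eqref{zero}, the map $H_N(J^t,J^t\setminus\mathcal Q_0)\to H_N(J^t,J^t\setminus\mathcal Q_1)$ is zero. Apply it to a chain in $J^t$ bounded by $\mathcal S_R$, and take the boundary. We find that $\mathcal S_R$ bounds in $J^t\setminus\mathcal Q_1$. The set $\mathcal Q_1$ does not depend on $t$.

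\step2 \emph{Conclusion.} If $b<m_*$, put $\mathcal Q_1=\emptyset$. In both cases there are $t_n\downarrow b$ and chains in $J^{t_n}\setminus\mathcal Q_1$ bounded by $\mathcal S_R$. Normalize them to lie on the unit sphere. There is a PS sequence of $J$ at level $b$ whose distance to these chains tends to $0$. Otherwise the deformation lemma would push one of the chains below $b$ while fixing its boundary.

Apply Proposition \ref{PS}. Alternative (a) is excluded by assumption, and (b) because $b>m$. So (c) holds, and $b\ge m_*$. Thus there are points $w_n$ of the chains and $\kappa_n>0$ with
$$\|\kappa_nw_n-W_{(x_n,s_n)}\|\to0,\qquad s_n\to\infty,\qquad\Psi_\infty(x_n)\to b .$$
Then $w_n\in\mathcal Q_1$ for large $n$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1} concluded]
Let $v_3$ be a critical point of $K$ at the level found in Proposition \ref{four}. Then $u_0$ and $u_i=u_0+v_i$, $i=1,2,3$, are distinct solutions with the stated energies.
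\end{proof}

\subsection{Sharpness of the decay rate}

\begin{proof}[Proof of Theorem \ref{T3}]
For a suitable $C$ and small $\mu$, the function $C\mu\,\U$ is a supersolution. So $u_0\le C\mu\,\U$. Since $\int\U^p\,\U_y=\int\U\,\U_y^p\le C\int\G(0,\cdot)\,\U_y^p=C\,\U(y)$, we obtain
$$\int\Theta(u_0,\U_y)\le C\mu\,\U(y).$$
By hypothesis, $\int(1-a)\,\U_y^{p+1}\ge c\,\U(y)$ for all $y$.

Suppose that along a sequence $\mu\to0$ there are $v\ge0$ with $J(v)\le m$. Normalize them by $\|v\|_\la^2=\int v^{p+1}$. By Lemma \ref{bary}, $m\le I_\infty(v)\le J_0(v)\to m$. By \eqref{stab}, $v=t\,\U_y+w$ with $t\to1$, $w\to0$ and $I_\infty(v)\ge m+c\|w\|_\la^2$. We have $\mathcal R(u_0,v)\le C\Theta(u_0,\U_y)+C\Theta(u_0,|w|)$ and $\int\Theta(u_0,|w|)=o(\|w\|_\la^2)$. Therefore
\begin{align*}
J(v)\ge K(v)&=I_\infty(v)+\frac1{p+1}\int(1-a)v^{p+1}-\int a\,\mathcal R(u_0,v)\\
&\ge m+(c-o(1))\|w\|_\la^2+(c-C\mu)\,\U(y)>m ,
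\end{align*}
a contradiction. Applying this to $v=u-u_0$ proves the theorem.
\end{proof}

\section{Exactly four positive solutions}\label{S7}

In this section $a=1-\eps h$, $f=\mu\varphi$, $0<\mu\le\eps^2$, and $\eps$ is small. Constants do not depend on $\eps$, $\mu$ or the solution $u$. By elliptic regularity, $u$ is smooth and tends to $0$ at infinity. We write $\varrho=au^p+f$, so that $u=\G\varrho$. The next lemma is proved in the appendix.

\begin{lemma}\label{bound}
Every solution satisfies $u\le C$ and $|\nabla u|\le Cu$.
\end{lemma}

Fix $1<p'<\min\{2,p\}$ and let $\psi(r)=2e^{-\gamma r}-e^{-p'\gamma r}$ for $r\ge0$. We have $\psi'\le0$ and $\gamma^2-(N-1)\gamma+\la=0$. Hence $\psi=\psi(d(\cdot,x_0)-\rho)$ satisfies $L\psi\ge c\,\psi^{p'}$ outside $B_\rho(x_0)$. The case $\rho=0$ gives
\begin{equation}\label{green}
\G(\U^{p'})\le C\,\U .
\end{equation}
Fix $\eta>0$ with $p\eta^{p-1}<\frac{(N-1)^2}4-\la$ and $L(\eta\psi)\ge(2\eta\psi)^p$. Then $\bar u=\eta\psi+C\mu\,\U$ is a supersolution outside $B_\rho(x_0)$. Testing with $(u-\bar u)_+$ shows that
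\begin{equation}\label{decay}
u\le\eta\ \text{ outside }B_\rho(x_0)\quad\Longrightarrow\quad u\le Ce^{-\gamma(d(\cdot,x_0)-\rho)}+C\mu\,\U\ \text{ in }\bn .
\end{equation}
Testing with the difference of two solutions shows that at most one solution has $\max u<\eta$. We call the others \emph{large}.

\subsection{Large solutions have one bubble}

\begin{proposition}\label{one}
Let $\eps_n\to0$ and let $u_n$ be large solutions. Along a subsequence, there are critical points $y_n$ of $y\mapsto\int u_n\,\U_y^p$ such that
$$\|u_n/\U_{y_n}-1\|_\infty\to0,\qquad \mu_n\le C\eps_n\,\U(y_n)^p .$$
\end{proposition}

\begin{proof}
We drop the index $n$. Let $y$ be a point of $\{u\ge\eta\}$ farthest from $0$, and $R=d(y,0)$. By \eqref{decay},
\begin{equation}\label{decay2}
u(x)\le Ce^{-\gamma(d(x,0)-R)}.
\end{equation}

\step1 \emph{Moving planes.} Fix a ray from $0$. For $D\ge1$, let $\Sigma_D$ be the half-space beyond the hyperplane that cuts the ray orthogonally at distance $D$. Let $x^*$ be the reflection of $x$ in that hyperplane. Suppose that for all $D\ge D_0\geq1$
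\begin{equation}\label{cond}
\varrho(x)\ge\min\{u(x),u(x^*)\}^p\qquad\text{for }x\in\overline{B_1(0)} .
\end{equation}
We claim that $u(x^*)\ge u(x)$ and $\varrho(x^*)\ge\varrho(x)$ in $\Sigma_D$ for all $D\ge D_0$.

Indeed, $w=u(x^*)-u(x)$ satisfies $Lw\ge-pu^{p-1}w_-$ in $\Sigma_D$. Testing with $w_-$ shows that $w\ge0$ as soon as $\int_{\Sigma_D\cap\{w<0\}}u^{2^*}$ is small. This is the case for large $D$. If $w\ge0$, then $Lw=\varrho(x^*)-\varrho(x)\ge0$. Moreover $w\not\equiv0$, since $\mu\varphi\not\equiv\eps hu^p$. So $w>0$, and the integral is small for nearby $D$. The claim follows by continuation.

\step2 \emph{Some plane stops near $y$.} Since $\gamma<N-1$, Lemma \ref{bound} lets us fix $\rho$ with $\frac12\eta^p\int_{B_{\rho-1}(0)}\G(0,\cdot)>\sup u$. Then every ball of radius $\rho-1$ contains a point where $u<\eta$. If $R\ge\rho$, centre such a ball on the segment $[0,y]$, at distance $\rho$ from $y$. We find $x$ with $u(x)<u(y)$, $d(x,y)\le2\rho$ and $d(x,0)\le R-1$. The half-space of points closer to $y$ than to $x$ lies at distance $D_0$ from $0$, where
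$$\sinh D_0=\frac{\cosh R-\cosh d(x,0)}{2\sinh(d(x,y)/2)}\ge ce^R .$$
So there is $C_1\ge\rho$ such that $D_0\ge R-C_1\ge1$ whenever $R\ge C_1+1$. In that case we choose the ray so that this half-space is $\Sigma_{D_0}$. By Step 1, \eqref{cond} fails for some $D\ge D_0$.

\step3 \emph{The sets $\{u\ge\eta\}$ have bounded diameter.} Suppose that $u(y')\ge\eta$ and $d(y,y')\to\infty$. Then $R\to\infty$, so Step 2 applies. Let $o$ be the point of $\partial\Sigma_{D_0}$ nearest to $0$. Every $z\in\overline\Sigma_{D_0}$ satisfies $\cosh d(0,z)\ge\cosh D_0\cosh d(o,z)$. Hence $d(o,y)$ is bounded. Since $d(y',0)\le R$ and $d(y',o)\to\infty$, the same inequality gives $d(y',\Sigma_{D_0})\to\infty$.

The condition
\begin{equation}\label{strict}
u(x^*)^p<(1-\eps)u(x)^p\qquad\text{on }\overline{B_1(0)}
\end{equation}
holds for large $D$ and implies \eqref{cond}. So there is a largest $D\ge D_0$ at which it fails. By continuity \eqref{cond} holds from this $D$ on, and Step 1 applies. For $x\in\overline{B_1(0)}$,
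$$u(x)-u(x^*)=\int_{\bn\setminus\Sigma_D}\big[\G(x,z)-\G(x,z^*)\big]\big[\varrho(z)-\varrho(z^*)\big]dV(z),$$
and both factors are non-negative. For $z\in B_1(y')$ we have
$$\cosh d(0,z^*)=\cosh d(0,z)+2\sinh D\,\sinh d(z,\Sigma_D),$$
so $d(0,z^*)-R\to\infty$. On this ball the first factor is therefore at least $ce^{-\gamma R}$. The second is at least $c$, by Lemma \ref{bound} and \eqref{decay2}. Since $d(0,x^*)\ge2R-C$, \eqref{decay2} yields
$$u(x)-u(x^*)\ge ce^{-\gamma R}\ge c\,u(x^*).$$
For small $\eps$ this gives \eqref{strict}, a contradiction.

\step4 \emph{Convergence.} By Step 3 and \eqref{decay}, $u\le C(\U_y+\mu\,\U)$. If $R\ge C_1+1$, the failure of \eqref{cond} gives a point of $B_1(0)$ where $\mu\varphi<\eps hu^p$. As $h\le\varphi$, we get $\mu\le C\eps(\U(y)^p+\mu^p)$, and so $\mu\le C\eps\,\U(y)^p$. If $R<C_1+1$, this bound follows from $\mu\le\eps^2$. In both cases $u\le C\,\U_y$ and $Lu=u^p+O(\eps\,\U_y^p)$.

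Thus a subsequence of $u\circ\tau_y$ converges, weakly and locally uniformly, to a bubble $\U_{y_0}$. Moreover $|L(u\circ\tau_y-\U_{y_0})|\le o(1)\,\U^{p'}$. By \eqref{green}, $u/\U_{\tau_y(y_0)}\to1$ uniformly. Finally, let $y_n$ be a maximum point of $z\mapsto\int u\,\U_z^p$. The function $z\mapsto\langle\U,\U_z\rangle_\la$ has a strict maximum at $0$ and vanishes at infinity. So $y_n$ is at distance $o(1)$ from $\tau_y(y_0)$.
\end{proof}

\subsection{Location and uniqueness}
Let $X$ be a Killing field with flow $g_t$. The function $\int\varrho\,(u\circ g_t)=\langle u,u\circ g_t\rangle_\la$ is even in $t$, so $\int\varrho\,Xu=0$. Integration by parts gives
\begin{equation}\label{KW}
\frac{\eps}{p+1}\int(Xh)\,u^{p+1}=\mu\int(X\varphi)\,u .
\end{equation}
Both operations are justified by Lemma \ref{bound} and \eqref{decay2}, because $|X|\le Ce^{d(\cdot,0)}$ and $(p+1)\gamma>N$.

\begin{lemma}\label{loc}
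In Proposition \ref{one}, suppose that $y_n\to y_\infty$ in the closed Euclidean ball. Then $y_\infty\in\{0,\pm x_*/|x_*|\}$. If $y_\infty\ne0$, then $\mu_n/(\eps_n\U(y_n)^p)$ tends to a number $\kappa>0$ that depends only on $y_\infty$.
\end{lemma}

\begin{proof}
If $|y_\infty|<1$, then \eqref{KW} and $\mu_n\le\eps_n^2$ give $\int(Xh)\,\U_{y_\infty}^{p+1}=0$. Suppose $y_\infty\ne0$, and let $X$ generate the translations from $0$ towards $y_\infty$. Then $Xh\not\equiv0$ is odd under reflection in $y_\infty^\perp$. It is non-positive on the side of $y_\infty$, where $\U_{y_\infty}$ exceeds its reflection. The integral is thus negative, a contradiction.

Let $|y_\infty|=1$. Put $\Pi(x)=(1-|x|^2)/|x-y_\infty|^2$ and $\sigma=(p+1)\gamma$. Then $u_n/\U(y_n)\to\Pi^\gamma$ locally uniformly. Powers of $\Pi$ and their derivatives along Killing fields are eigenfunctions of $\Delta_{\bn}$. By the mean value property, $\frac1{p+1}\int h\Phi=C_h\Phi(0)$ for every $\Phi$ with the eigenvalue of $\Pi^\sigma$. Likewise $\int\varphi\Phi=C_\varphi\Phi(x_*)$ for every $\Phi$ with the eigenvalue of $\Pi^\gamma$. Both constants are positive. If $\kappa$ is a limit point of the bounded sequence in the statement, \eqref{KW} gives
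$$C_h\,X\Pi^\sigma(0)=\kappa\,C_\varphi\,X\Pi^\gamma(x_*).$$
Let $T$ generate the translations from $0$ towards $y_\infty$, so that $T\Pi=\Pi$. Taking $X=T$ gives
\begin{equation}\label{kappa}
C_h\,\sigma=\kappa\,C_\varphi\,\gamma\,\Pi^\gamma(x_*),
\end{equation}
which determines $\kappa>0$. For every infinitesimal rotation $X$ about $0$ we then get $X\Pi(x_*)=0$. This forces $y_\infty=\pm x_*/|x_*|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2} concluded]
Suppose that there are five solutions along a sequence $\eps_n\to0$. Four of them are large. By Lemma \ref{loc}, along a subsequence there are large solutions $u_n\ne\tilde u_n$ whose centres $y_n,\tilde y_n$ have the same limit $y_\infty$.

Choose isometries $g_n$ with $g_n(y_n)=\tilde y_n$ as follows. If $y_\infty=0$, take the translation along the geodesic through the two points, and let $\delta_n$ be its length. Otherwise, translate along the diameter through $y_n$ and then rotate about $0$ in a plane containing $y_n,\tilde y_n$. In this case let $\delta_n$ be the sum of the length and the angle. By Lemma \ref{loc}, $\U(\tilde y_n)/\U(y_n)\to1$, so $\delta_n\to0$ in both cases.

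By Proposition \ref{one}, $w_n=\tilde u_n\circ g_n-u_n$ satisfies
$$Lw_n=p(1+o(1))\,\U_{y_n}^{p-1}w_n+O(\eps_n\delta_n\,\U_{y_n}^p),\qquad \nabla_y\int w_n\,\U_y^p\,\Big|_{y=y_n}=0 .$$
We claim that $M_n:=\|w_n/\U_{y_n}\|_\infty\le C\eps_n\delta_n$. If not, then along a subsequence $\eps_n\delta_n/M_n\to0$, and $\bar w_n=w_n\circ\tau_{y_n}/M_n$ converges locally uniformly to an element of the kernel of $L-p\,\U^{p-1}$ in $\HH$. The limit is also orthogonal to that kernel, so it is zero. Then $|L\bar w_n|\le o(1)\,\U^{p'}$, and \eqref{green} contradicts $\|\bar w_n/\U\|_\infty=1$. This proves the claim. In particular $\delta_n>0$, since $u_n\ne\tilde u_n$.

Along a subsequence, $(\Phi\circ g_n-\Phi)/\delta_n\to Y\Phi$ uniformly for each $\Phi\in C_c^\infty$, where $Y\ne0$ is a Killing field. Write \eqref{KW} for $\tilde u_n$, change variables by $g_n$, and subtract \eqref{KW} for $u_n$. Then divide by $\delta_n\eps_n\U(y_n)^{p+1}$. By the claim, the terms containing $w_n$ tend to $0$.

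If $y_\infty=0$, we obtain $\int(YXh)\,\U^{p+1}=0$ for all $X$. Here $Y$ generates translations along a geodesic through $0$. Taking $X=Y$ and $r=d(\cdot,0)$, we find
$$0=\int h'(r)\,(\U^{p+1})'(r)\,(Yr)^2>0,$$
which is absurd.

If $|y_\infty|=1$, the mean value property and \eqref{kappa} give
$$\frac{XY\Pi^\sigma(0)}{\sigma}=\frac{XY\Pi^\gamma(x_*)}{\gamma\,\Pi^\gamma(x_*)}\qquad\text{for all }X .$$
Here $Y=Y_0+\ell T$, where $\ell\in\R$ and $Y_0$ is an infinitesimal rotation about $0$ in a plane containing $y_\infty$. Taking $X=Y_0$ gives $Y_0^2\Pi^\gamma(x_*)=0$. Rotating $x_*$ by an angle $\theta$ in that plane turns $|x_*-y_\infty|^2$ into $1+|x_*|^2\mp2|x_*|\cos\theta$. This has a nondegenerate critical point at $\theta=0$, so $Y_0=0$. Taking $X=T$ now gives $\ell\sigma=\ell\gamma$. Hence $Y=0$, a contradiction.

So there are at most four solutions. The last assertion of the theorem follows from Theorem \ref{T1}.
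\end{proof}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{bound}]
All derivatives are hyperbolic. Put $z=u^{-1/k}$ and $\la_0=\frac{4\la}{N(N-2)}-1>0$. Then
$$z\Delta z=\frac N2\big(|\nabla z|^2+(1+\la_0)z^2+A\big),\qquad A=\frac{4(a+\mu\varphi z^{k+2})}{N(N-2)} .$$
Since $u\ge\mu\,\G\varphi$, we have $\mu z^k\le C$ on $B_1(0)$. Together with $\Delta z>0$ and $|\nabla\varphi|^2\le C\varphi$, this gives
\begin{equation}\label{Aest}
\begin{gathered}
c\le A\le C(1+z^2),\qquad|\nabla A|\le C(1+z^2+z|\nabla z|),\\
\Delta A\ge-C\eps-C\mu z^{k+2}\mathbf 1_{B_1(0)} .
\end{gathered}
\end{equation}
In the last inequality, the term containing $\nabla\varphi\cdot\nabla z$ is absorbed by the one containing $\varphi|\nabla z|^2$.

Let $B$ be a large constant. Choose a smooth nondecreasing function $\zeta$ with $\zeta=0$ on $[0,1]$, $t\zeta'(t)\le\la_0$, and $\zeta(t)=B$ for large $t$. Set
$$\Phi(t)=t+\int_0^t\zeta,\qquad P=\frac{|\nabla z|^2+A}{z}-\Phi(z).$$
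Fix $t_B>1$ such that $\zeta(t)=B$ and $\Phi(t)\ge Bt$ for $t\ge t_B$. Near infinity we have $u\le1$. There the Harnack inequality and the interior gradient estimate give $|\nabla z|\le C(N,\la)z$. So $P\to-\infty$ at infinity if $B$ is large, and $P$ attains its maximum $M$. We show that $M\le C$, and may assume $M>0$.

At a maximum point, $Q=z(P-M)$ satisfies $Q=0$, $\nabla Q=0$ and $\Delta Q\le0$. At that point,
$$\Delta z=\tfrac N2\big(M+\Phi+(1+\la_0)z\big),\qquad\nabla\Delta z=\tfrac N2(2+\la_0+\zeta)\nabla z .$$
Let $E$ be the traceless Hessian of $z$. Bochner's formula, with $\mathrm{Ric}=-(N-1)$, gives
\begin{equation}\label{boch}
\begin{aligned}
0\ge\Delta Q={}&2|E|^2+\Big[\frac{3N}2\la_0+\frac{N-4}2\zeta-z\zeta'\Big]|\nabla z|^2\\
&+\frac N2(\la_0-\zeta)\big((1+\la_0)z^2+A\big)+\Delta A .
\end{aligned}
\end{equation}
The bracket is at least $\la_0$, because $N\ge4$. If $z\le1$, the right side is at least $c-C\eps>0$, which is impossible. So $z>1$, and \eqref{Aest} and \eqref{boch} give
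\begin{equation}\label{Eb}
2|E|^2+\la_0|\nabla z|^2\le CBz^2,
\end{equation}
with $C$ independent of $B$.

Suppose that $z\ge t_B$. Then $|\nabla z|^2\ge z\Phi-A\ge z^2$, so $|\nabla A|\le Cz|\nabla z|$. The equation $\nabla Q=0$ reads
$$2E\nabla z=(B-\la_0)z\nabla z-\nabla A .$$
Hence $2|E|\ge(B-C)z$. This contradicts \eqref{Eb} once $B$ is fixed large enough.

Therefore $1<z<t_B$ at the maximum point, and \eqref{Eb} gives $M\le C$. It follows that $c/z\le C+\Phi(z)$ everywhere. So $z\ge c$, that is, $u\le C$. Finally, $-\Delta u=(\la+au^{p-1}+f/u)u$, and the coefficient is now bounded. The Harnack inequality and the interior gradient estimate give $|\nabla u|\le Cu$.
\end{proof}

\end{document}
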